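\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setup}[Theorem]{Setup}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ns}{N^{(\sigma)}}
\newcommand{\Zs}{Z^{(\sigma)}}
\newcommand{\convp}{\stackrel{\pr}{\longrightarrow}}

\begin{document}

\title{Wireless network signals appear Poisson\\ by the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keeler, Ross and Xia proved that, under strong independent fading, the inverse signal strengths in a wireless network converge to a Poisson process for very general transmitter positions. We give a one-page proof of their theorem that uses no Poisson approximation. The $i$th nearest transmitter is paired with the $i$th nearest transmitter of a Poisson network, and the two share a fading variable. The signals of the second network are exactly Poisson, and the strong law of large numbers shows that the two networks produce the same signal counts with probability tending to one. The same pairing proves the second convergence theorem of those authors, for random transmitter positions.
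\end{abstract}

\section{Introduction}

This article concerns the signals that reach a single receiver in a stochastic model of a wireless network. The receiver sits at the origin of $\R^d$. The transmitters form a set $\xi=\{x_i\}\subset\R^d\setminus\{0\}$ which is locally finite, meaning that
\[
|\xi|(r):=\#\{i:|x_i|\le r\}<\infty\qquad\text{for all }r<\infty.
\]
The signal from $x_i$ arrives with power $S_i/h(|x_i|)$. The function $h:[0,\infty)\to[0,\infty)$ describes \emph{path loss}; it is nondecreasing, left continuous, and positive on $(0,\infty)$. The \emph{fading} variables $S_i$ are independent copies of a positive random variable $S$, and are independent of $\xi$ when $\xi$ is random. The inverse powers make up the \emph{propagation process}
\[
N=\sum_i\delta_{h(|x_i|)/S_i}
\]
on $(0,\infty)$, so that $N(t):=N((0,t])$ counts the signals of power at least $1/t$.

It is well known that $N$ is Poisson when $\xi$ is; see, for example, \cite{Haenggi}. B{\l}aszczyszyn, Karray and Keeler \cite{BKK13,BKK15} showed that $N$ is asymptotically Poisson for any planar configuration with a positive asymptotic density, provided that $h$ is a power law and the fading is lognormal with large variance. Keeler, Ross and Xia \cite[Theorem~1.1]{KRX} then obtained the general result below, and our aim is to give it a simpler proof. Put $h^{-1}(y)=\inf\{r\ge0:h(r)>y\}$, with $\inf\emptyset=\infty$, and write $C(L)$ for the set of continuity points of a function $L$ on $(0,\infty)$.

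\begin{Theorem}[Keeler, Ross and Xia]\label{main}
Suppose that $D:[0,\infty)\to[0,\infty)$ is nondecreasing and that, almost surely in the case of random $\xi$,
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{|\xi|(r)}{D(r)}=1,\qquad \lim_{r\to0}D(r)=0.
\end{equation}
For $\sigma\ge0$, let $\Ns$ be the propagation process with fading distributed as $S(\sigma)$. Suppose that, for a nondecreasing function $L$ and as $\sigma\to\infty$,
\[
(i)\ \ S(\sigma)\convp0,\qquad
(ii)\ \ \E D\big(h^{-1}(S(\sigma)t)\big)\to L(t)\ \text{ for every }t\in C(L).
\]
Then $\Ns$ converges weakly to a Poisson process on $(0,\infty)$ with mean measure $L$.
\end{Theorem}

Here $D(\infty)$ and $|\xi|(\infty)$ are defined as limits, and the measure $L$ gives mass $L(t)-L(s)$ to $(s,t]$ for $s,t\in C(L)$. We take $L$ to be finite, except in Remark~\ref{infinite}, which covers the degenerate case.

\begin{Remark}\label{compare}
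The proof in \cite{KRX} has three stages. First, $\Ns$ is approximated by a Poisson process of the same mean, using Le~Cam's inequality \cite{LeCam}. Second, that process is compared with the limit in a Wasserstein metric, using a bound of Brown and Xia \cite{BrownXia}. Third, the mean of $\Ns$ is shown to converge to $L$. The first two stages can be replaced by an appeal to the limit theorem for sparse superpositions \cite{Grigelionis}, \cite[Theorem~11.2.V]{DVJ}, as is done for lognormal fading in \cite{BKK15}. The later extensions to correlated fading \cite{RS} and to angles of arrival \cite{MaXia} also go through Poisson approximation.

Our proof neither quotes nor reproves any form of the law of rare events, and it needs no probability metric or transform. Its one estimate, the pointwise bound \eqref{pointwise}, does the work of all three stages.
\end{Remark}

\begin{Remark}
The use of the radius $h^{-1}(St)$, and the separate treatment of its small and large values, come from \cite{KRX}. That the Poisson network is a fixed point under fading is emphasized in \cite{BKK15}, and proving convergence by coupling with a system in equilibrium is a classical method \cite{Lindvall}. Exchanging the $i$th Poisson arrival time for $i$, while keeping its mark, is a familiar device for the series of LePage, Woodroofe and Zinn \cite{LWZ}; see \cite{Pisier}. We are not aware of an earlier use of such a coupling for Theorem~\ref{main}.
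\end{Remark}

Section~\ref{sec:coupling} describes the coupling and Section~\ref{sec:app} applies it to an example. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:final} comments on the scope of the method.

\section{A Poisson network with the same fading}\label{sec:coupling}

The following notation is used in the rest of the article.

\begin{Setup}\label{setup}
Label the transmitters so that $|x_1|\le|x_2|\le\cdots$. The relabelled fading variables $S_1,S_2,\dots$ are still independent copies of $S=S(\sigma)$, independent of $\xi$. If $\xi$ is finite, extend them to an infinite sequence. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and let $Q(u)=\#\{i:\Gamma_i\le u\}$. We take $\xi,Q,S,S_1,S_2,\dots$ to be independent, with the same $\xi$ and $Q$ for every $\sigma$. For $r\in[0,\infty]$ and $t\ge0$, define
\begin{gather*}
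n(r)=|\xi|(r),\qquad m(r)=Q(D(r)),\\
R_i(t)=h^{-1}(S_it),\qquad R(t)=h^{-1}(St),\qquad L_\sigma(t)=\E D(R(t)),
\end{gather*}
and
\begin{equation}\label{Zdef}
\Zs(t)=\sum_{i\ge1}\ind\{i\le m(R_i(t))\}.
\end{equation}
Write $\E'$ for expectation over the fading alone, with $\xi$ and $Q$ held fixed.
\end{Setup}

Think of $m(r)$ as the number of transmitters within distance $r$ in a Poisson network, and of $R_i(t)$ as the range of the $i$th nearest transmitter in either network. Then $\Zs(t)$ is the count $\Ns(t)$ for the Poisson network.

\begin{Proposition}\label{prop}
In Setup~\ref{setup}, let $t>0$ satisfy $L_\sigma(t)<\infty$.
\begin{itemize}
\item[(a)] For $0=t_0<t_1<\dots<t_k\le t$, the increments $\Zs(t_j)-\Zs(t_{j-1})$ are independent Poisson variables with means $L_\sigma(t_j)-L_\sigma(t_{j-1})$.
\item[(b)] $\E'\big|\Ns(t)-\Zs(t)\big|\le\E'\big|n(R(t))-m(R(t))\big|$.
\end{itemize}
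\end{Proposition}

Theorem~\ref{main} will follow because $n$ and $m$ both vanish near the origin and both grow like $D$.

\subsection{Random transmitter positions}

Put $e(r)=\E|n(r)-m(r)|$. Averaging (b) over $\xi$ and $Q$, and noting that $m(r)$ has mean and variance $D(r)$, we get
\begin{equation}\label{averaged}
\pr\big(\Ns(t)\ne\Zs(t)\big)\le\E e(R(t)),\qquad
e(r)\le\E|n(r)-D(r)|+\sqrt{D(r)}.
\end{equation}
This allows convergence in mean in place of the almost sure convergence in \eqref{growth}.

\begin{Theorem}\label{second}
Suppose that $\E|\xi|(r)<\infty$ for all $r<\infty$. Theorem~\ref{main} remains true if the first limit in \eqref{growth} is replaced by the conditions
\[
D(r)\to\infty\quad\text{and}\quad \E\left|\frac{|\xi|(r)}{D(r)}-1\right|\to0\qquad\text{as }r\to\infty.
\]
\end{Theorem}

\begin{Remark}
By the Cauchy--Schwarz inequality, this contains \cite[Theorem~2.10]{KRX}, where $D(r)=\E|\xi|(r)$ and $\mathrm{Var}(|\xi|(r))=o(D(r)^2)$. Condition (ii) is written there as an integral against the mean measure of $\xi$; the two forms agree by Fubini's theorem and \eqref{inverse} below.
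\end{Remark}

\section{Application to lognormal fading}\label{sec:app}

Take the model of \cite{BKK13}, with $d=2$, $h(r)=(Kr)^\beta$, $D(r)=\lambda\pi r^2$, and $S(\sigma)=\exp\{\sigma B-\sigma^2/\beta\}$ for a standard normal $B$. Then $R(t)=(St)^{1/\beta}/K$, so
\[
L_\sigma(t)=\frac{\lambda\pi t^{2/\beta}}{K^2}=L(t),\qquad
\E R(t)=\frac{t^{1/\beta}}{K}\,e^{-\sigma^2/(2\beta^2)}.
\]
In particular, $\Zs$ has the limiting law for every $\sigma$. If $\xi$ is a lattice of density $\lambda$ with the origin removed, then counting the cells that meet a circle gives a constant $A$ such that $|n(r)-D(r)|\le Ar$ for all $r\ge0$. Hence \eqref{averaged} yields a rate of convergence:
\[
\pr\big(\Ns(t)\ne\Zs(t)\big)\le\frac{A+\sqrt{\lambda\pi}}{K}\,t^{1/\beta}e^{-\sigma^2/(2\beta^2)}.
\]

\section{Proofs}\label{sec:proofs}

We use three textbook facts.
\begin{itemize}
\item \emph{The strong law.} Almost surely, $Q(u)/u\to1$ as $u\to\infty$.
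\item \emph{The marking theorem} \cite[Section~5.2]{Kingman}. The pairs $(\Gamma_i,S_i)$ form a Poisson process on $(0,\infty)^2$ with mean measure $du\,\pr(S\in ds)$.
\item \emph{Counts determine weak convergence} \cite[Theorem~4.2]{Kallenberg}. Point processes on an open interval converge weakly, in the vague topology, to a process $Z$ if their counts in finitely many intervals $(s,t]$ converge jointly in law to those of $Z$, for all endpoints in a dense set containing no fixed atom of $Z$.
\end{itemize}
Condition (ii) controls $(0,t]$ only once $\sigma$ is large, depending on $t$. So if the $\Ns$ are not locally finite on the whole half-line, weak convergence is understood on each bounded interval $(0,t)$.

\begin{proof}[Proof of Proposition~\ref{prop}]
(a) Since $i\le Q(u)$ if and only if $\Gamma_i\le u$, the variable $\Zs(t)$ is the number of pairs $(\Gamma_i,S_i)$ in the set
\[
\{(u,s):u\le D(h^{-1}(st))\}.
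\]
These sets increase with $t$ and have measure $L_\sigma(t)$ under $du\,\pr(S\in ds)$, so (a) follows from the marking theorem.

(b) Because $h$ is nondecreasing and left continuous,
\begin{equation}\label{inverse}
h(r)\le y\iff r\le h^{-1}(y),\qquad 0<r<\infty.
\end{equation}
Thus $h(|x_i|)/S_i\le t$ if and only if $|x_i|\le R_i(t)$, which by our labelling means $i\le n(R_i(t))$. Therefore
\[
\Ns(t)=\sum_{i\ge1}\ind\{i\le n(R_i(t))\}.
\]
Subtract \eqref{Zdef} term by term. As each $R_i(t)$ has the law of $R=R(t)$,
\[
\E'\big|\Ns(t)-\Zs(t)\big|
\le\E'\sum_{i\ge1}\big|\ind\{i\le n(R)\}-\ind\{i\le m(R)\}\big|
=\E'|n(R)-m(R)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix realizations of $\xi$ and $Q$ satisfying \eqref{growth} and the strong law, and let $\eps>0$. We claim that there are $\delta>0$ and $c<\infty$, not depending on $\sigma$, such that
\begin{equation}\label{pointwise}
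|n(r)-m(r)|\le\eps D(r)+c\,\ind\{r\ge\delta\}\qquad\text{whenever }D(r)<\infty.
\end{equation}
Indeed, $n$ and $m$ vanish on some interval $[0,\delta)$, because $|x_1|>0$ and $D(0+)=0<\Gamma_1$. If $D$ is unbounded, then $n/D$ and $m/D$ both tend to $1$. So $|n-m|\le\eps D$ beyond some finite $r_0$, and we take $c=n(r_0)+m(r_0)$. If $D$ is bounded, so are $n$ and $m$, and we take $c=n(\infty)+m(\infty)$.

Let $t\in C(L)$. For large $\sigma$ we have $L_\sigma(t)<\infty$, so $D(R(t))$ is almost surely finite. Then Proposition~\ref{prop}(b), \eqref{pointwise} and \eqref{inverse} give
\[
\E'\big|\Ns(t)-\Zs(t)\big|\le\eps L_\sigma(t)+c\,\pr\big(S(\sigma)\ge h(\delta)/t\big).
\]
In particular $\Ns(t)$ is almost surely finite. Since $h(\delta)>0$, conditions (i) and (ii) show that the right side tends to $\eps L(t)$. As $\eps$ is arbitrary, the left side tends to zero. The counts are integers, so the conditional probability that they differ tends to zero as well, and bounded convergence gives
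\begin{equation}\label{agree}
\pr\big(\Ns(t)\ne\Zs(t)\big)\to0,\qquad t\in C(L).
\end{equation}

Now take $t_1<\dots<t_k$ in $C(L)$. By Proposition~\ref{prop}(a) and (ii), the increments of $\Zs$ between these points converge jointly to independent Poisson variables with means $L(t_j)-L(t_{j-1})$. By \eqref{agree}, so do those of $\Ns$. The set $C(L)$ is dense and contains no atom of the measure $L$, so this is the required weak convergence.
\end{proof}

\begin{Remark}\label{infinite}
If $L$ takes the value $\infty$, the proof is unchanged on the interval where $L$ is finite. Where $L_\sigma(t)\to\infty$, the conclusion is that $\Ns(t)\to\infty$ in probability. To see this, fix $\xi$ and note that $n\ge D/2-c$ for some $c<\infty$. Then $\Ns(t)$ is a sum of independent indicators with total mean $\mu=\E'n(R(t))\ge L_\sigma(t)/2-c$, and so $\E'2^{-\Ns(t)}\le\exp(-\mu/2)\to0$.
\end{Remark}

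\begin{proof}[Proof of Theorem~\ref{second}]
The bound $e(r)\le\E n(r)+D(r)$ shows that $e$ is bounded on bounded intervals and, by dominated convergence, that $e(r)\to0$ as $r\to0$. The second inequality in \eqref{averaged} gives $e(r)=o(D(r))$ as $r\to\infty$. So for each $\eps>0$ there are $\delta>0$ and $c<\infty$ such that
\[
e(r)\le\eps+\eps D(r)+c\,\ind\{r\ge\delta\},\qquad 0\le r<\infty.
\]
Let $t\in C(L)$. For large $\sigma$ we have $L_\sigma(t)<\infty$, so $R(t)$ is almost surely finite. The first inequality in \eqref{averaged}, together with (i) and (ii), now gives
\[
\limsup_{\sigma\to\infty}\pr\big(\Ns(t)\ne\Zs(t)\big)\le\eps(1+L(t)).
\]
This proves \eqref{agree}, and we conclude as before.
\end{proof}

\section{Final remarks}\label{sec:final}

The coupling gives a direct reason for the Poisson limit. Under strong fading, any fixed number of nearest transmitters become inaudible, and at large distances the counting function of the network agrees with that of a Poisson network up to a vanishing relative error.

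The coupling matches counts at fixed thresholds and not the exact signal strengths, so it does not recover the separate total variation bound of \cite[Theorem~2.2]{KRX} for the whole process on $(0,t]$. On the other hand, the comparison in Proposition~\ref{prop}(b) needs only that the $S_i$ have a common law given the positions. Any dependence among them is passed to the Poisson network by rank rather than by location, and we do not know whether this can simplify the results of \cite{RS} on correlated shadowing.

\end{document}
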